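\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand\qed{\hfill$\Box$\par\medskip}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}

\begin{document}

\title{Circulation Martingales for the Navier-Stokes Equation without Stochastic Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rezakhanlou showed that the vorticity $2$-form of a classical solution of the Navier-Stokes equation, pulled back by the time-reversed stochastic flow, is a martingale, and he computed the quadratic variation of its flux through a surface. We give a short proof that uses no stochastic integral. By Kelvin's computation, the circulation around a translate of the moving loop satisfies a backward heat equation in the translation vector, at the current position of the Brownian path. Independence of increments, applied to this circulation and to its square, then yields the whole theorem.
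\end{abstract}

\section{Introduction}

An ideal fluid preserves circulation. Let $u(q,t)$, $q\in\bR^d$, be a velocity field with spatial derivative $Du$, and put $\alpha_t=u(q,t)\cdot dq$. If a closed curve $\eta_t$ moves with velocity $u$, then
\[
\frac d{dt}\oint_{\eta_t}\alpha_t=\oint_{\eta_t}\big(u_t+(Du)u\big)\cdot dq .
\]
For the Euler equation the integrand on the right is a gradient, and we obtain Kelvin's principle. For the Navier-Stokes equation
\begin{equation}\label{NS}
u_t+(Du)u+\nabla P=\nu\Delta u,\qquad \nabla\cdot u=0,
\end{equation}
with $\nu>0$, one term survives:
\begin{equation}\label{kelvin}
\frac d{dt}\oint_{\eta_t}\alpha_t=\nu\oint_{\eta_t}\Delta u\cdot dq .
\end{equation}

Constantin and Iyer [CI1] found that Kelvin's principle is restored on average if the particles follow the flow $Q_t$ of
\begin{equation}\label{SDE}
Q_t(a)=a+\int_0^tu(Q_s(a),s)\,ds+\sqrt{2\nu}\,W(t),
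\end{equation}
where $W$ is a standard Brownian motion. Eyink [Ey] interpreted their result as a martingale property backward in time and derived it formally from an action principle. Rezakhanlou [R, Theorem 1.1] used symplectic diffusions in $\bR^{2d}$ to prove the martingale property of the vorticity $2$-form in every dimension, together with a formula and a bound for its quadratic variation.

We reprove his theorem starting from one observation. The right-hand side of \eqref{kelvin} is $\nu$ times the Laplacian of the circulation with respect to \emph{rigid translations} of the loop, and a rigid translation is exactly what the noise in \eqref{SDE} performs.

Fix $T>0$. By a \emph{classical solution} we mean a solution of \eqref{NS} for which $u,u_t,Du,D^2u$ and $\nabla P$ are continuous on $\bR^d\times[0,T]$. A \emph{surface} is a compact oriented piecewise $C^1$ surface, possibly parametrized, whose boundary consists of finitely many closed piecewise $C^1$ curves. As in [R], $\hat d$ is the exterior derivative, $A_t=Q_t^{-1}$, $\cC(v)=Dv-(Dv)^*$, and $\xi^t=\nabla\times u(\cdot,t)$ when $d=3$. Martingales refer to the completed filtration $(\cF_t)$ of the reversed Brownian motion
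\[
w_t=\sqrt{2\nu}\,\big(W(T-t)-W(T)\big),\qquad t\in[0,T].
\]

\begin{theorem}\label{main}
Let $u$ be a classical solution of \eqref{NS} with $Du$ bounded. For $t\in[0,T]$ put $B_t=Q_{T-t}\circ Q_T^{-1}$ and $\beta_t=B_t^*\hat d\alpha_{T-t}$.
\begin{itemize}
\item[(i)] The $2$-form $\beta_t$ is a martingale, both pointwise and after integration over any surface. For $d=3$, an equivalent statement is that $M_t=\big((DB_t^{-1})\xi^{T-t}\big)\circ B_t$ is a martingale.
\item[(ii)] For every surface $\Theta$, the flux $z_t=\int_\Theta\beta_t$ has quadratic variation
\[
V_t=2\nu\int_0^t\sum_{i=1}^d\Big[\int_\Theta B_s^*\zeta_i^{T-s}\Big]^2ds,
\qquad
\zeta_i^r=\sum_{j,k=1}^du^k_{q_iq_j}(\cdot,r)\,dq_j\wedge dq_k .
\]
Here $\zeta_i^r=\hat d\big(u_{q_i}(\cdot,r)\cdot dq\big)$, that is, $\zeta^r_i(v_1,v_2)=\cC(u_{q_i}(\cdot,r))v_1\cdot v_2$.
\item[(iii)] We have
\[
\bE V_T=\bE\Big[\int_\Theta A_T^*\hat d\alpha_0\Big]^2-\Big[\int_\Theta\hat d\alpha_T\Big]^2
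\le\bE\Big[\int_\Theta A_T^*\hat d\alpha_0\Big]^2 .
\]
\end{itemize}
If $Du$ is unbounded, but \eqref{SDE} almost surely defines a flow of diffeomorphisms, then $z_t$ is a local martingale and (ii) holds. The upper bound in (iii) then holds whenever $z_t$ is a martingale.
\end{theorem}

\noindent{\bf Remark 1.1} (The statement.)
\begin{itemize}
\item[(i)] The arXiv version of [R] prints (ii) and (iii) without the factor $2\nu$, which amounts to taking $\nu=1/2$. For general $\nu$ the factor is needed (Example 5.1).
\item[(ii)] The theorem in [R] lists no growth condition. It presupposes the flow, for which Section 3 of [R] offers uniform $C^2$ bounds on the coefficients as a sufficient condition. Our bound on $Du$ is weaker than this. With no growth condition at all, the martingale property is false (Example 5.2).
\item[(iii)] When $d=3$, the identity $M_0=\bE M_T$ is the Constantin-Iyer formula $\xi^T=\bE\big[((DQ_T)\xi^0)\circ A_T\big]$.
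\end{itemize}

\noindent{\bf Remark 1.2} (Earlier proofs.)
\begin{itemize}
\item[(i)] The proof in [R] lifts the flow to phase space. It uses the stochastic Cartan formula, a criterion for weakly symplectic diffusions, and Kunita's theorem on reversed flows. Drivas and Holm [DH] compute the transport of circulation with the It\^o-Wentzell formula. They also refer to a short derivation of the averaged Kelvin theorem from stochastic Hamilton equations, which we have not seen.
\item[(ii)] The shortest earlier argument we know is that of Eyink, Gupta and Zaki [EGZ, Section 2.2], following [CI2]. For $d=3$ it gets part (i) in a few lines, by applying the backward It\^o formula to $M_t$ and using the vorticity equation. To reach (ii) and (iii) that way, one integrates the resulting It\^o integral over $\Theta$ with a stochastic Fubini theorem and applies the It\^o isometry. Our proof needs neither It\^o's formula, nor stochastic Fubini, nor the isometry, nor the vorticity equation, which involves third derivatives of $u$. All three parts, in every dimension, come from the single scalar identity \eqref{heat}.
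\item[(iii)] The ingredients are not new. The cancellation in \eqref{heat} is Kelvin's. Subtracting the Brownian path to obtain an ODE is standard. The first proof in [CI1] does this, and then applies the generalized It\^o formula to a shifted random field; it is the closest earlier argument in spirit. That a common noise yields a Laplacian only in the direction of translations is noted, for pairs of points, in [M]. Proposition 3.1 is a weak form of Dynkin's formula, proved by the device that Stroock and Varadhan [SV, Theorem 4.2.1] use for time-dependent test functions. Our contribution is to apply it to the circulation as a function of the translation, and to its square.
\end{itemize}

The remaining sections are arranged as follows.
\begin{itemize}
\item Section 2 is deterministic and derives the heat equation for translated loops.
\item Section 3 contains the one probabilistic computation.
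\item Section 4 combines the two and proves Theorem 1.1.
\item Section 5 gives the examples behind Remark 1.1. It is not used in the proof.
\end{itemize}

\section{Translated Loops}

In this section the Brownian path is fixed. Subtracting \eqref{SDE} at time $T$ from \eqref{SDE} at time $T-t$, with $a=Q_T^{-1}(q)$, gives
\begin{equation}\label{back}
B_t(q)=q-\int_0^tu(B_s(q),T-s)\,ds+w_t .
\end{equation}
Thus $Y_t=B_t-w_t$ is the flow of the ordinary differential equation $\dot Y=-u(Y+w_t,T-t)$. By ODE theory, $B_t(q)$ is a continuous function of the path $w|_{[0,t]}$, the map $Y_t(q)$ is $C^1$ in $(q,t)$, and
\begin{equation}\label{var}
\partial_tDB_t=-Du(B_t,T-t)\,DB_t,\qquad DB_0=I .
\end{equation}
If $L=\sup\|Du\|$ is finite, then \eqref{SDE} and \eqref{back} define global flows for every path, and Gronwall's inequality gives
\begin{equation}\label{gron}
\|DB_t\|\le e^{LT}.
\end{equation}

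Let $\Theta$ be a surface with boundary $\eta:[0,1]\to\bR^d$. (If the boundary has several components, sum the formulas below over them.) Put $\gamma_t(\theta)=Y_t(\eta(\theta))$, and let a prime denote $\partial_\theta$. The circulation around the translate of $\gamma_t$ by $y\in\bR^d$ is
\begin{equation}\label{F}
F(t,y)=\int_0^1u\big(\gamma_t(\theta)+y,\,T-t\big)\cdot\gamma_t'(\theta)\,d\theta .
\end{equation}
The operators $\nabla$, $D^2$ and $\Delta$ act on $F$ in the variable $y$. Differentiation under the integral shows that $F,\partial_tF,\nabla F$ and $D^2F$ are continuous. If $u,u_t,Du$ and $D^2u$ are bounded, then by \eqref{var} and \eqref{gron} these four functions are bounded by a constant independent of the path. Neither fact uses \eqref{NS}.

\begin{proposition}\label{loop}
For every $t\in[0,T]$,
\begin{equation}\label{stokes}
F(t,w_t)=\int_\Theta\beta_t,\qquad \partial_{y_i}F(t,w_t)=\int_\Theta B_t^*\zeta_i^{T-t},
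\end{equation}
and
\begin{equation}\label{heat}
(\partial_tF+\nu\Delta F)(t,w_t)=0 .
\end{equation}
\end{proposition}

\noindent{\em Proof.} At $y=w_t$ the translated loop is $x=\gamma_t+w_t=B_t\circ\eta$. So the left-hand sides in \eqref{stokes} are the integrals of $u\cdot dq$ and $u_{q_i}\cdot dq$ around $B_t(\partial\Theta)$, and \eqref{stokes} is Stokes' theorem.

For \eqref{heat}, evaluate $u$, $P$ and their derivatives at $(x(\theta),T-t)$. We have $\gamma_t'=x'$, $\partial_t\gamma_t=-u$ and $\partial_t\gamma_t'=-(Du)x'$. Hence, by \eqref{NS},
\begin{align*}
(\partial_tF+\nu\Delta F)(t,w_t)
&=\int_0^1\Big[\big(-u_t-(Du)u+\nu\Delta u\big)\cdot x'-u\cdot(Du)x'\Big]\,d\theta\\
&=\int_0^1\Big(P-\tfrac12|u|^2\Big)'\,d\theta=0,
\end{align*}
because the loop is closed. \qed

\section{Brownian Translations}

The increment $w_r-w_a$, $r>a$, is independent of $\cF_a$, and its density is the heat kernel of $\nu\Delta$ at time $r-a$. Consequently, if $f$ is $C^2$ and is bounded together with its first two derivatives, then
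\begin{equation}\label{gauss}
\bE f(y+w_b-w_a)-f(y)=\int_a^b\bE\,\nu\Delta f(y+w_r-w_a)\,dr .
\end{equation}

\begin{proposition}\label{dynkin}
Let $G(t,y)$ be a random function that is $\cF_t$-measurable for each $(t,y)$. Suppose that $G,\partial_tG,\nabla G$ and $D^2G$ are continuous and bounded by a nonrandom constant. Then
\[
N_t=G(t,w_t)-\int_0^t(\partial_tG+\nu\Delta G)(r,w_r)\,dr
\]
is a martingale.
\end{proposition}

\noindent{\em Proof.} Let $a<b$. Conditionally on $\cF_a$, we may use \eqref{gauss} with $f=G(a,\cdot)$ and $y=w_a$. Adding $G(b,w_b)-G(a,w_b)=\int_a^b\partial_tG(r,w_b)\,dr$, we get
\[
\bE\Big[G(b,w_b)-G(a,w_a)-\int_a^b\big(\partial_tG(r,w_b)+\nu\Delta G(a,w_r)\big)\,dr\ \Big|\ \cF_a\Big]=0 .
\]
Given $s<t$, condition on $\cF_s$ and sum over the intervals $[a,b]$ of a partition of $[s,t]$. As the mesh tends to zero, continuity and bounded convergence give $\bE[N_t-N_s\,|\,\cF_s]=0$. \qed

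\section{Circulation Martingales}

Recall that the quadratic variation of a continuous local martingale $z$ is the unique continuous adapted increasing process $V$, with $V_0=0$, for which $z^2-V$ is a local martingale [RY, Section IV.1].

\medskip
\noindent{\em Proof of Theorem 1.1.} {\bf Step 1.} Suppose first that $u,u_t,Du$ and $D^2u$ are bounded. Then Proposition \ref{dynkin} applies to $F$ and to $F^2$. By \eqref{heat}, at the point $(t,w_t)$ we have
\begin{equation}\label{two}
(\partial_t+\nu\Delta)F=0,\qquad(\partial_t+\nu\Delta)(F^2)=2\nu|\nabla F|^2 .
\end{equation}
In view of \eqref{stokes}, this says that
\begin{equation}\label{mart}
z_t\quad\text{and}\quad z_t^2-V_t\quad\text{are martingales.}
\end{equation}
This proves (i) for surfaces, and (ii). It also gives $\bE V_T=\bE z_T^2-z_0^2$, which is (iii) because $B_0$ is the identity and $B_T=A_T$.

\medskip
{\bf Step 2.} We remove the extra bounds by a cutoff. Let $R>\max|\eta|$, and let $\tilde u=\chi u$, where $\chi(q)$ is smooth, has compact support, and equals $1$ for $|q|\le R+1$. Define $\tilde B$ and $\tilde F$ from $\tilde u$ by \eqref{back} and \eqref{F}. Proposition \ref{dynkin} applies to $\tilde F$ and $\tilde F^2$. Let $\tau_R$ be the first time that $\max_\theta|B_t(\eta(\theta))|$ reaches $R$, with $\tau_R=T$ if this does not happen.

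For $t\le\tau_R$, uniqueness for ODEs gives $\tilde B_t\circ\eta=B_t\circ\eta$, and so $\tilde F(t,y)=F(t,y)$ for $|y-w_t|\le1$. Hence $\tilde F$ satisfies \eqref{stokes} and \eqref{two} before time $\tau_R$. By optional stopping, the two processes in \eqref{mart}, stopped at $\tau_R$, are martingales. Almost surely $\tau_R=T$ for large $R$. Thus $z$ is a local martingale with quadratic variation $V$, for every classical solution that has a flow.

If $L=\sup\|Du\|<\infty$, then \eqref{gron} gives
\begin{equation}\label{bound}
|\beta_t(q;v_1,v_2)|\le2Le^{2LT}|v_1||v_2|,\qquad
|\partial_{y_i}F|\le Le^{LT}\int_0^1|\eta'|\,d\theta .
\end{equation}
So $z$ and $V$ are bounded. Letting $R\to\infty$ gives \eqref{mart}, and we conclude as in Step 1. If we know only that $z$ is a martingale, then Jensen's inequality gives $\bE V_{\tau_R}\le\bE z_{\tau_R}^2\le\bE z_T^2$, and the upper bound in (iii) follows by monotone convergence.

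\medskip
{\bf Step 3.} It remains to prove the pointwise assertions in (i), where $Du$ is bounded. Let $\Theta_\varepsilon$ be the parallelogram $(a,b)\mapsto q+av_1+bv_2$, $0\le a,b\le\varepsilon$. As $\varepsilon\to0$, the martingales $\varepsilon^{-2}\int_{\Theta_\varepsilon}\beta_t$ converge to $\beta_t(q;v_1,v_2)$, and by \eqref{bound} they are uniformly bounded. Hence the limit is a martingale.

Now let $d=3$, so that $\hat d\alpha_t(v_1,v_2)=\det[\xi^t,v_1,v_2]$. Since $\nabla\cdot u=0$, Liouville's formula applied to \eqref{var} gives $\det DB_t=1$. As $M_t=(DB_t)^{-1}(\xi^{T-t}\circ B_t)$, we obtain
\[
\beta_t(\cdot\,;v_1,v_2)=\det\big[\xi^{T-t}\circ B_t,\,(DB_t)v_1,\,(DB_t)v_2\big]=\det[M_t,v_1,v_2].
\]
The components of $M_t$ are therefore the coefficients of $\beta_t$, and one is a martingale if and only if the other is. \qed

\section{Shear Flows}

If $f(y,t)$ is a smooth solution of $f_t=\nu f_{yy}$ on $\bR\times[0,T]$, then $u=(f(q_2,t),0,\dots,0)$ solves \eqref{NS} with $P=0$. Equation \eqref{SDE} is solved by one integration, so the flow exists however fast $f$ grows. Writing $w^{(2)}$ for the second coordinate of $w$, we have
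\[
\beta_t=f_y\big(q_2+w_t^{(2)},T-t\big)\,dq_2\wedge dq_1 .
\]

\noindent{\bf Example 5.1} Take $f=e^{-\nu t}\sin y$, and let $\Theta$ be the rectangle $[0,1]\times[0,\pi]$ in the $(q_1,q_2)$-plane. Then
\[
z_t=2e^{-\nu(T-t)}\sin w_t^{(2)},\qquad
\int_\Theta B_t^*\zeta_2^{T-t}=2e^{-\nu(T-t)}\cos w_t^{(2)},
\]
and $\zeta_i=0$ for $i\ne2$. Since $z_0=0$, the bound in (iii) is an equality between positive numbers. Without the factor $2\nu$, formula (ii) would fail for every $\nu\neq1/2$, and the bound in (iii) would fail for every $\nu<1/2$. \qed

\noindent{\bf Example 5.2} Take Tychonoff's solution [J, Chapter 7],
\[
f(y,t)=\sum_{k\ge0}\frac{g^{(k)}(t)\,y^{2k}}{\nu^k(2k)!},\qquad g(t)=e^{-1/t^2},\quad g(0)=0 .
\]
It is smooth, it vanishes at $t=0$, and $f_{yy}(0,T)=g'(T)/\nu\ne0$. Thus $\beta_T=0$ while $\beta_0\ne0$, and $\beta_t$ is not a martingale. For an arbitrary classical solution, the words ``local martingale'' at the end of Theorem 1.1 therefore cannot be replaced by ``martingale''. \qed

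\end{document}
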